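\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{covol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Sharp independence for Dehn twists]{Sharp independence exponents for Dehn twists and linearly growing automorphisms of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E36 (primary), 20F65, 20E08 (secondary)}

\begin{document}

\begin{abstract}
Bering's analog of McCarthy's theorem says that the $N$th powers of two
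linearly growing elements of $\Out(F_r)$ generate an abelian or a free group,
for an explicit $N$ larger than $3^{r^2}$. We prove that for Dehn twists
squares suffice, in every rank: if $\sigma$ and $\tau$ do not commute, then
$\langle\sigma^m,\tau^n\rangle$ is free of rank two whenever $|m|,|n|\geq 2$.
Neither bound can be lowered. As a consequence, for $r\geq3$ the exponents that
work for all pairs of at most linear growth are exactly the multiples of an
explicit number $E_r=e^{(1+o(1))r}$. The proof shows that a relation between
powers of two twists forces them to preserve a common free splitting, which is
found by minimizing a sum of translation lengths.
\end{abstract}

\maketitle

\section{Introduction}

Mapping class groups satisfy a strong two-generator form of the Tits
alternative, and it is a natural test of their analogy with $\Out(F_r)$ to ask
how much of it carries over.

\begin{theorem}[McCarthy \cite{mccarthy}]
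Any two mapping classes $\sigma,\tau$ of a closed hyperbolic surface have powers
$\sigma^N,\tau^N$, with $N\geq 1$, that commute or generate a free group of rank
two.
\end{theorem}

For twists on surfaces the exponent is very small. By work of
Ishida~\cite{ishida} and Hamidi-Tehrani~\cite{ht}, $N=2$ suffices for two Dehn
twists, and more generally for two positive multitwists; see
also~\cite[Section 5]{lm}.

A Dehn twist of a free group $F_r$ is defined by a cyclic splitting, which may
have any number of edges, each twisted by an arbitrary amount. Clay and
Pettet~\cite{cp} proved that high powers of two twists on filling one-edge
splittings generate a free group. G\"ultepe~\cite{gultepe} reached this
conclusion without powers, for twists that are far enough apart in a suitable
complex. Seo~\cite{seo} obtains right-angled Artin groups from certain
collections of twists, with exponents depending on intersection data. The
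closest result to ours is due to Bering~\cite{bering}, and places no condition
on the relative position of the two automorphisms. It states that if
$\sigma,\tau\in\Out(F_r)$ are linearly growing, then
$\langle\sigma^N,\tau^N\rangle$ is abelian or free of rank two for
\begin{equation}\label{eq:bering}
N=(48r^2-48r+3)\,|GL(r,\Z/3\Z)|.
\end{equation}
Even when $\sigma$ and $\tau$ are Dehn twists, the exponents in~\cite{bering}
grow quadratically with the rank. We remove the dependence on the rank and
obtain the optimal constant.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\sigma,\tau\in\Out(F_r)$ be Dehn twists, $r\geq2$. If there is an
$F_r$-tree on which both are Dehn twists, then they commute. Otherwise
$\langle\sigma^m,\tau^n\rangle\cong F_2$ for all integers $m,n$ with
$|m|,|n|\geq2$.
\end{theorem}

This is the whole possible range. For each $r\geq3$ there are Dehn twists such
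that $\langle\sigma,\tau^n\rangle$ is neither abelian nor free for any $n\neq0$
(Example~\ref{ex:one}). The geometric criterion differs from the one stated
in~\cite{bering}, which uses an intersection number; Example~\ref{ex:core}
shows that a change is needed. The mapping class group of a punctured orientable
hyperbolic surface of finite type embeds in some $\Out(F_r)$, so the theorem also
applies to multitwists with arbitrary signs on such a surface.

Theorem~\ref{thm:main} lets us determine what should replace~\eqref{eq:bering}.
Call $N\geq1$ an \emph{independence exponent} for a subset of $\Out(F_r)$ if
$\langle\sigma^N,\tau^N\rangle$ is abelian or free of rank two for all
$\sigma,\tau$ in that subset. With $\varphi$ denoting Euler's function, put
\[
E_r=\lcm\{q : q\text{ is a prime power},\ \varphi(q)\leq r\},\qquad
L_r=\begin{cases}E_r/(r+1)&\text{if $r+1$ is prime,}\\ E_r&\text{otherwise.}\end{cases}
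\]
An element of at most linear growth either has finite order or is linearly
growing.

\begin{theorem}\label{thm:linear}
Let $r\geq3$.
\begin{enumerate}
\item The independence exponents for the elements of $\Out(F_r)$ of at most
linear growth are exactly the multiples of $E_r$.
\item Every multiple of $L_r$ is an independence exponent for the linearly
growing elements of $\Out(F_r)$. If $r\neq4$ there are no others.
\end{enumerate}
\end{theorem}

By the prime number theorem $E_r$ and $L_r$ are $e^{(1+o(1))r}$,
whereas~\eqref{eq:bering} exceeds $3^{r^2}$. In rank three the exponent drops
from $3\,268\,512$ to $12$. In the exceptional case $r=4$ of part (2) we show
that the least exponent is $12$ or $L_4=24$, but do not decide which. We make no
claim about automorphisms of faster growth.

The earlier proofs play ping-pong with the splittings that define the twists.
We start instead from a hypothetical relation. Following finitely many conjugacy
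classes around it gives a finite family that can be divided into pairs
$\{g,\sigma^jg\}$, and also into pairs $\{g,\tau^jg\}$, always with $|j|\geq2$.
We show that a free splitting minimizing the total length of this family is
preserved by both twists, and then induct on the rank. Minimizing the length of
a finite family of conjugacy classes goes back to Whitehead and to Culler and
Vogtmann~\cite{cv}. Our way of shortening a splitting is in the spirit of surgery
on spheres~\cite{hatcher} and of the unfolding of cyclic
splittings~\cite{swarup}, and the constant $2$ comes from Whitehead's cut vertex
lemma. The proofs do not use the results of~\cite{bering}.

Sections~\ref{sec:trees} and~\ref{sec:out} collect what we need about trees and
about Dehn twists. Section~\ref{sec:examples} illustrates the method and contains
the examples that give all the lower bounds. Section~\ref{sec:surgery} produces
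the common free splitting, Section~\ref{sec:based} handles its vertex groups,
and Section~\ref{sec:proof} assembles the two theorems.

\section{Trees and free splittings}\label{sec:trees}

Throughout, $F=F_r$ with $r\geq2$. Trees are simplicial, with edges of length
one, and groups act on the left. In an $F$-tree there are no inversions. We write
$G_v$ and $G_e$ for the stabilizers in $F$ of a vertex and an edge, and
$\ell_T(g)$ for translation length. The \emph{characteristic set} of a tree
automorphism is its axis if it is hyperbolic and its fixed tree if it is elliptic.

For a finitely generated group $G$ acting on a tree $S$, let $S_G$ be the union
of the axes of its hyperbolic elements. This is empty if $G$ fixes a vertex, and
is the minimal invariant subtree otherwise. The number of edges of
$G\backslash S_G$ is finite and is denoted $\vol_S(G)$. We use Serre's
lemma~\cite[I.6.5]{serre}: if the members of a finite generating set of $G$ and
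their pairwise products are elliptic, then $G$ fixes a vertex.

In this article a \emph{free splitting} of a group is an action on a tree
without inversions or a global fixed point, with trivial edge stabilizers and
\emph{exactly one orbit of edges}. The group then acts simply transitively on the
unoriented edges, and a non-trivial elliptic element fixes exactly one vertex.

The \emph{Whitehead graph} of a set of cyclically reduced words in a basis has
the basis elements and their inverses as vertices, and has an edge from $x$ to
$y^{-1}$ for each cyclic subword $xy$. A word $x$ of length one contributes an
edge from $x$ to $x^{-1}$.

\begin{lemma}[Whitehead \cite{whitehead}, Stallings \cite{stallings}]\label{lem:wh}
If finitely many non-trivial elements of a non-abelian free group of finite rank
are all elliptic in one free splitting, then their Whitehead graph in any basis
is disconnected or has a cut vertex.
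\end{lemma}

We recognize free subgroups by the following standard piece of Bass--Serre
theory.

\begin{lemma}\label{lem:chain}
Let a group act on a tree $T$. Let $x_i$, $i\in\Z$, be distinct vertices in
order along a line $\lambda$, and let $e_i^-,e_i^+$ be the edges of $\lambda$ just
before and after $x_i$. Suppose that $a_i$ fixes $[x_{i-1},x_i]$ pointwise, that
$J_i=\langle a_i,a_{i+1}\rangle$ is free of rank two, and that the stabilizers of
$e_i^-$ and $e_i^+$ in $J_i$ are $\langle a_i\rangle$ and $\langle a_{i+1}\rangle$.
Suppose also that $gx_i=x_{i+k}$ and $ga_ig^{-1}=a_{i+k}$ for all $i$, where
$k\geq1$. Put $K=\langle g,a_1,\dots,a_k\rangle$. Then:
\begin{enumerate}
\item $K$ is free with basis $g,a_1,\dots,a_k$;
\item $x_1,\dots,x_k$ lie in distinct $K$-orbits, and the stabilizer of $x_i$ in
$K$ is $J_i$;
\item $K\lambda$ is a subtree, and its edges at $x_i$ are the $J_i$-translates of
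$e_i^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make $\lambda$ a graph of groups, with $J_i$ at $x_i$ and with $\langle
a_i\rangle$ on the edges and interior vertices of $[x_{i-1},x_i]$. Its
fundamental group $K_0$ is free on the symbols $a_i$, $i\in\Z$. The edges
$e_i^\pm$ lie in different $J_i$-orbits, because their stabilizers are not
conjugate in $J_i$. Hence the natural map from the Bass--Serre tree to $T$ is
locally injective, and so injective. The kernel of the map from $K_0$ to the
acting group therefore lies in $J_0$, and is trivial. Thus $K_0\lambda$ is a copy
of the Bass--Serre tree, and no two points of $\lambda$ are $K_0$-equivalent. In
particular no non-trivial power of $g$ lies in $K_0$. So $K=K_0\rtimes\langle
g\rangle$ and $K\lambda=K_0\lambda$, and the three assertions follow.
\end{proof}

The same local injectivity argument, applied to the Bass--Serre tree of
$\langle a\rangle*\langle b\rangle$, gives the next lemma.

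\begin{lemma}\label{lem:segment}
Let a free group act on a tree with trivial edge stabilizers, and let
$a,b\neq1$ fix distinct vertices $p,q$. Then $[p,q]$ lies on the axis of $ab$, and
no two points of $[p,q]$ are in the same $\langle a,b\rangle$-orbit.
\end{lemma}

\section{Outer automorphisms}\label{sec:out}

We identify $g\in F$ with conjugation by $g$, so that $F\leq\Aut(F)$ and
$\Theta g\Theta^{-1}=\Theta(g)$ for $\Theta\in\Aut(F)$.

\subsection{Dehn twists and linear growth}

We describe the Dehn twists of Cohen and Lustig~\cite{cl} in the Bass--Serre
tree. Let $T$ be an $F$-tree with finite quotient. A system of \emph{twistors}
assigns to each oriented edge $e$ a central element $z_e$ of $G_e$, with
$z_{\bar e}=z_e^{-1}$ and $z_{ge}=gz_eg^{-1}$. For vertices $v,w$ put
$z(v,w)=z_{e_1}\cdots z_{e_k}$, where $e_1\cdots e_k$ is any edge path from $v$ to
$w$. The formula
\begin{equation}\label{eq:twist}
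\sigma_v(g)=z(v,gv)\,g
\end{equation}
defines an automorphism of $F$ that fixes $G_v$ pointwise, and in $\Aut(F)$ we
have
\[
\sigma_v=z(v,w)\,\sigma_w,\qquad \sigma_{gv}=g\sigma_vg^{-1}.
\]
The common outer class $\sigma$ of the $\sigma_v$ is a \emph{Dehn twist on $T$}.
The identity counts as a Dehn twist. The power $\sigma_v^n$ is given by the
twistors $z_e^n$, and two Dehn twists on the same tree commute. The automorphism
$\sigma_v$ acts on $T$, compatibly with $F$, by $w\mapsto z(v,w)w$. This action
preserves each $F$-orbit and fixes every edge at $v$. A Dehn twist fixes the
homology classes of its twistors, so by~\eqref{eq:twist} it is unipotent on
$H_1(F)$.

An outer automorphism $\sigma$ has \emph{at most linear growth} if the cyclically
reduced length of $\sigma^k(g)$ is $O(k)$ for every $g\in F$. It is
\emph{linearly growing} if in addition it has infinite order. Dehn twists and
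their roots have at most linear growth. The following converse is needed only for
Theorem~\ref{thm:linear}.

\begin{theorem}[\cite{cl,klv,bfh}; see {\cite[Section 2.4]{am}}]\label{thm:upg}
An outer automorphism of at most linear growth that is unipotent on $H_1(F)$ is a
Dehn twist.
\end{theorem}

For elements of finite order this is the fact that the kernel of
$\Out(F)\to GL(r,\Z)$ is torsion-free~\cite{bt}.

\subsection{Efficient trees}

\begin{theorem}[Cohen--Lustig \cite{cl}; see also {\cite[Section 3]{rw}}]\label{thm:eff}
Every non-trivial Dehn twist $\sigma$ is a Dehn twist on a minimal tree $T$, its
\emph{efficient tree}, with the following properties.
\begin{enumerate}
\item Edge stabilizers are maximal infinite cyclic subgroups of $F$. Vertex
stabilizers have finite rank at least two.
\item All twistors are non-trivial. If $e,e'$ are consecutive edges of an oriented
geodesic and $G_e=G_{e'}$, then $z_e$ and $z_{e'}$ are positive powers of one
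element.
\item The action of $F$ on $T$ extends to the group $C_\sigma\leq\Aut(F)$ of
automorphisms whose outer class commutes with $\sigma$.
\end{enumerate}
\end{theorem}

Existence of efficient representatives is~\cite[Section 8]{cl}, and for (1)
see~\cite[Proposition 6.4]{cl}. Item (2) is the absence of unused and of positively
bonded edges, and (3) is~\cite[Proposition 7.1]{cl}. A vertex of $T$ is determined
by its stabilizer, so the extension in (3) is unique, and $\sigma_v$ acts as
described above.

Maximal cyclic subgroups of $F$ are their own normalizers. Hence distinct edges of
$T$ with the same stabilizer lie in distinct orbits, and \emph{the fixed tree of a
non-trivial elliptic element of $F$ is finite}.

A \emph{corner} of a geodesic in $T$ is an interior vertex at which its two edges
have different stabilizers. A \emph{run} is a non-degenerate segment without
corners. Runs have bounded length. By (2), if $[x,y]$ is a run, then $z(x,y)$ is a
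non-trivial element fixing it. The elements given in this way by two runs meeting
at a corner do not commute.

Let $g\in F$ be hyperbolic in $T$ with axis $\lambda$. List the corners of
$\lambda$ as $x_i$, $i\in\Z$, so that $gx_i=x_{i+k}$ with $k\geq1$, and put
\[
a_i=z(x_{i-1},x_i),\qquad K(g)=\langle g,a_1,\dots,a_k\rangle .
\]

\begin{lemma}\label{lem:hull}
These data satisfy the hypotheses of Lemma~\ref{lem:chain}, and
\[
\sigma_{x_0}^n(g)=a_1^n\cdots a_k^n\,g\qquad(n\in\Z).
\]
In particular the conjugacy class of $g$ is not $\sigma$-periodic, and $\sigma$
has infinite order.
\end{lemma}

\begin{proof}
The elements $a_i,a_{i+1}$ of $F$ do not commute, so they form a basis of $J_i$.
The stabilizers of $e_i^\pm$ in $J_i$ are the centralizers of these basis
elements, as required. The formula follows from~\eqref{eq:twist}, because the
twistors along a run commute. It shows that the cyclically reduced lengths of the
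elements $\sigma_{x_0}^n(g)$ in $K(g)$ are unbounded. The same then holds in $F$,
since $K(g)$ acts freely and cocompactly on a subtree of a Cayley tree of $F$.
\end{proof}

\begin{lemma}\label{lem:periodic}
Let $T$ be the efficient tree of $\sigma$, and let $\Theta\in C_\sigma$.
\begin{enumerate}
\item The map $v\mapsto\sigma_v$ is injective, and $\Theta$ fixes $v$ if and only
if it commutes with $\sigma_v$.
\item If $\Theta$ is unipotent on $H_1(F)$, then every $\Theta$-periodic vertex of
$T$ is fixed. In particular $\Theta$ inverts no edge.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\sigma_v=\sigma_w$ with $v\neq w$. Then $\sigma_v$ fixes $[v,w]$. Let
$[v,x]$ be the longest initial run of this segment. We have $\sigma_v=a\sigma_x$
with $a=z(v,x)\neq1$, so $x\neq w$. Both $\sigma_v$ and $\sigma_x$ fix the edge of
$[v,w]$ following $x$, so $a$ does too. This contradicts the choice of $x$. Next,
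$\Theta\sigma_v\Theta^{-1}$ and $\sigma_{\Theta v}$ both represent $\sigma$ and fix
the non-cyclic group $G_{\Theta v}$ pointwise. So they are equal, which gives the
second assertion.

(2) Suppose $\Theta^kv=v$ with $k\geq1$, and write
$\Theta\sigma_v\Theta^{-1}=h\sigma_v$ with $h\in F$. By (1),
\[
\Theta^{k-1}(h)\cdots\Theta(h)\,h=1 .
\]
If $h\neq1$, it has non-zero image in some quotient $\gamma_iF/\gamma_{i+1}F$ of
the lower central series. This group is free abelian and is a quotient of
$H_1(F)^{\otimes i}$. So $\Theta$ is unipotent on it, and
$1+\Theta+\dots+\Theta^{k-1}$ is injective on it, a contradiction. Hence $h=1$, and
$\Theta v=v$ by (1).
\end{proof}

\section{Guiding examples}\label{sec:examples}

The inequality behind the main theorem is already visible in rank two.

\begin{example}
Let $\sigma$ be the twist $a\mapsto a$, $b\mapsto ba$ of $\langle a,b\rangle$. A
non-separating free splitting $S$ corresponds to a primitive covector $(s,t)$, and
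gives length $|sx+ty|$ to a primitive element $g$ of homology class $(x,y)$. The
splitting $Y$ with $(s,t)=(0,1)$ is $\sigma$-invariant. If $s\neq0$ and
$|n|\geq2$, then
\[
\ell_S(g)+\ell_S(\sigma^ng)=|sx+ty|+|sx+ty+nsy|\geq|nsy|\geq2\ell_Y(g).
\]
So $Y$ minimizes the total length of any family of such pairs $\{g,\sigma^ng\}$.
Proposition~\ref{prop:surgery} is the general form of this observation.
\end{example}

\begin{example}\label{ex:one}
Let $a,b,t$ be part of a basis of $F$. Define Dehn twists by $\sigma(t)=ta$ and
$\tau(a)=ab$, each fixing the other basis elements, and let $n\neq0$. Then
$\rho=\sigma^{-1}\tau^n\sigma\tau^{-n}$ sends $t$ to $tb^n$ and fixes the rest of the
basis. It commutes with $\tau$, and the action on homology shows that
$\langle\rho,\tau^n\rangle\cong\Z^2$ in $\Out(F)$. Thus
$\langle\sigma,\tau^n\rangle$ is neither abelian nor free.
\end{example}

\subsection{Commuting twists}

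The criterion stated in the arXiv version of~\cite{bering} is that the free case
occurs exactly when the efficient trees have positive intersection number. By
Guirardel~\cite{guirardel}, this means that they have no common refinement. That
condition does not exclude commuting twists that share a twistor.

\begin{example}\label{ex:core}
In $F_5=\langle z,a_1,a_2,a_3,a_4\rangle$, let $\sigma$ conjugate $a_1,a_2$ by $z$
and let $\tau$ conjugate $a_1,a_3$ by $z$, each fixing the other basis elements.
These twists commute. Their efficient trees are those of
\[
\langle z,a_1,a_2\rangle*_{\langle z\rangle}\langle z,a_3,a_4\rangle
\qquad\text{and}\qquad
\langle z,a_1,a_3\rangle*_{\langle z\rangle}\langle z,a_2,a_4\rangle .
\]
If they had a common refinement, we could take one in which every edge survives
in one of the two trees. Each $a_i$ would fix a vertex $p_i$ of it. One edge would
separate $\{p_1,p_2\}$ from $\{p_3,p_4\}$, and one would separate $\{p_1,p_3\}$ from
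$\{p_2,p_4\}$. This is impossible in a tree.
\end{example}

The following replacement is probably known to experts.

\begin{proposition}\label{prop:commute}
Two Dehn twists commute if and only if they are Dehn twists on a common
$F$-tree.
\end{proposition}

\begin{proof}
Only necessity needs proof. Let $\sigma,\tau$ be non-trivial commuting twists with
efficient trees $A,B$. For a vertex $v$ of $A$, let $B_v$ be the fixed set of
$\sigma_v$ in $B$; it is $G_v$-invariant. For each unoriented edge $e$ of $A$, the
twist $\tau$ permutes the finitely many conjugacy classes of generators of edge
stabilizers of $A$, so $G_e$ is elliptic in $B$ by Lemma~\ref{lem:hull}. Choose,
equivariantly, a vertex $u_e$ of $B$ fixed by $G_e$. If $v$ is an endpoint of $e$,
then $\sigma_v$ preserves the finite fixed tree of $G_e$ in $B$. Hence $u_e\in B_v$
by Lemma~\ref{lem:periodic}(2).

Form a tree $T$ by replacing each vertex $v$ of $A$ with a copy of $B_v$,
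attaching each end of $e$ at the corresponding copy of $u_e$. It maps to $A$ by
collapsing the new edges, and to $B$ by collapsing the old edges and including each
$B_v$. If $f=[u,u']$ is an edge of $B_v$, then $\sigma_v$ commutes with $\tau_u$ and
$\tau_{u'}$, and hence with the $\tau$-twistor of $f$. By
Lemma~\ref{lem:periodic}(1) this twistor fixes $v$, so it fixes the copy of $f$ in
$T$. Therefore both systems of twistors pull back to $T$, with trivial twistors on
collapsed edges. By~\eqref{eq:twist} the pullbacks define $\sigma$ and $\tau$.
Passing to the minimal subtree makes the quotient finite.
\end{proof}

\subsection{Roots of twists}

In the next three examples $r\geq3$, and $q$ is a power of a prime $p$ that does
not divide $N$. We use the fact that if $y$ commutes with $x^q$ but not with $x$,
then $\langle x,y\rangle$ is neither abelian nor free.

A free group of rank at least $\varphi(q)$ has an automorphism of order $q$.
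Indeed, rotating the graph with two vertices joined by $p$ edges gives an
automorphism of $F_{p-1}$ of order $p$. Permute $q/p$ free factors $F_{p-1}$
cyclically with this return map, and extend by the identity.

\begin{example}\label{ex:small}
Suppose $\varphi(q)<r$. Write $F=G*\langle t\rangle$, and let $\alpha\in\Aut(G)$
have order $q$. Some $w\in G$ does not commute with $\alpha(w)$. Otherwise
$\alpha(w)=w^{\pm1}$ for all $w$, and applying this to two basis elements and their
product gives $\alpha=1$. No two consecutive terms of $w,\alpha(w),\alpha^2(w),\dots$
commute, so the cancellation between their powers is bounded. Hence for a high
power $u$ of $w$ the element $\nu=u\,\alpha(u)\cdots\alpha^{q-1}(u)$ is non-trivial.
Choose $v\in G$ with $\alpha^N(v)\neq v$, and put
\[
\sigma|_G=\alpha,\quad\sigma(t)=tu,\qquad\qquad\tau|_G=1,\quad\tau(t)=vt.
\]
Then $\sigma^q\colon t\mapsto t\nu$ and $\tau$ are commuting non-trivial Dehn
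twists, so $\sigma$ and $\tau$ are linearly growing. The automorphisms
$\sigma^N\tau^N$ and $\tau^N\sigma^N$ agree on the non-cyclic group $G$ and differ on
$t$, so their outer classes differ. Hence $\langle\sigma^N,\tau^N\rangle$ is neither
abelian nor free.
\end{example}

\begin{example}\label{ex:surface}
Suppose $\varphi(q)=r$, that $q$ is neither a prime nor $8$, and that $p\mid N$. Put
$d=q/p$ and $j=N/p$, so that $d\nmid j$. Consider the $\Z/d\Z$-cover of the sphere
branched over three points with monodromies $1$, $d/p$ and $-1-d/p$. By the
Riemann--Hurwitz formula its genus is $\varphi(d)/2$, and the deck group has a fixed
point. Remove an invariant disc about that point. This gives a surface $\Sigma$ with
one boundary component, and a mapping class $\beta$ relative to $\partial\Sigma$
such that $\beta^d$ is the boundary twist and $\beta$ has order $d$ on homology.

In genus at least two the center of the mapping class group of $\Sigma$ is
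generated by the boundary twist. In genus one, where $d=3$, the center acts on
homology by $\pm1$; see~\cite{pr}. So $\beta^j$ is not central. It therefore moves
some simple closed curve $\gamma$, and does not commute with $T_\gamma^N$.

Let $G=\pi_1\Sigma$, based on the boundary, and write $F$ as a free product of $p$
copies of $G$. Let $\sigma$ permute the copies cyclically with return map $\beta$.
Let $\tau$ be $T_\gamma$ on the first copy and the identity on the others. Then
$\sigma^q$ conjugates each copy by its own boundary word. It is a non-trivial Dehn
twist and commutes with the non-trivial Dehn twist $\tau$. The commutator of
$\sigma^N$ and $\tau^N$ is non-trivial on the first copy and trivial on the second,
so it is not inner. Again $\sigma,\tau$ are linearly growing and
$\langle\sigma^N,\tau^N\rangle$ is neither abelian nor free.
\end{example}

\begin{example}\label{ex:finite}
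In the two remaining cases with $\varphi(q)=r$ we take $\sigma$ of order $q$. Let
$x_1,\dots,x_r$ be a basis and let $\tau$ be the twist $x_1\mapsto x_1x_2$. It
suffices to check that $\sigma^N$ and $\tau^N$ do not commute. If $q=r+1$ is prime,
then $\sigma^N$ has no real eigenvalue on homology, so it commutes with no
transvection. If $q=8$ and $r=4$, take
$\sigma\colon x_1\mapsto x_2\mapsto x_3\mapsto x_4\mapsto x_1^{-1}$. Then
$\sigma^4$ is a power of $\sigma^N$, and it conjugates $\tau^N$ to the twist
$x_1\mapsto x_2^Nx_1$, which is a different outer automorphism.
\end{example}

\section{Surgery on free splittings}\label{sec:surgery}

\begin{definition}
A free splitting $S$ of $F$ \emph{reduces} a Dehn twist $\sigma$ if $\sigma$ is a
Dehn twist on a tree from which $S$ is obtained by collapsing orbits of edges.
\end{definition}

In that case $\sigma_v$ acts on $S$, so $\ell_S$ is $\sigma$-invariant. This section
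proves the following inequality and applies it to a relation.

\begin{proposition}\label{prop:surgery}
Let $\sigma$ be a non-trivial Dehn twist. There is a finite set
$\mathcal T_\sigma\subset F$ with the following property. For every free splitting
$S$ of $F$ there are free splittings $Y_1,Y_2$ that reduce $\sigma$ and satisfy
\begin{equation}\label{eq:key}
\ell_{Y_1}(g)+\ell_{Y_2}(g)\leq\ell_S(g)+\ell_S(\sigma^ng)
\qquad\text{for all $g\in F$ and $|n|\geq2$.}
\end{equation}
If $S$ does not reduce $\sigma$, there is some $g\in\mathcal T_\sigma$ for which the
inequality is strict for all such $n$.
\end{proposition}

Fix $\sigma$, its efficient tree $T$, and a free splitting $S$. For $g$ hyperbolic
in $T$ we will show that $2\vol_S(K(g))$ lies between the two sides
of~\eqref{eq:key}.

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
If $g$ is hyperbolic in $T$ and $|n|\geq2$, then
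$\ell_S(g)+\ell_S(\sigma^ng)\geq2\vol_S(K(g))$.
\end{lemma}

\begin{proof}
Put $K=K(g)$ and $g'=a_1^n\cdots a_k^ng$. Each $K$-orbit of edges of $S_K$ gives a
free splitting $R$ of $K$, by collapsing the other orbits, and the restriction of
$\ell_S$ to $K$ is the sum of the functions $\ell_R$. By Lemma~\ref{lem:hull} it
suffices to show that $\ell_R(g)+\ell_R(g')\geq2$ for every free splitting $R$ of
$K$.

Suppose the sum is $1$. Then $K\backslash R$ is a loop, and the resulting
homomorphism $K\to\Z$ takes the value $0$ on one of $g,g'$ and $\pm1$ on the other.
But these two values are congruent modulo $n$.

Suppose the sum is $0$. Inverting the $a_i$ if necessary, assume $n\geq2$. The
Whitehead graph of $\{g,g'\}$ in the basis $g,a_1,\dots,a_k$ contains the cycle
\[
g,\ a_1^{-1},\ a_1,\ a_2^{-1},\ a_2,\ \dots,\ a_k^{-1},\ a_k,\ g^{-1},\ g,
\]
which passes once through every vertex. This contradicts Lemma~\ref{lem:wh}.
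\end{proof}

\subsection{Constructing the splittings}

Fix an edge $\varepsilon$ of $S$. Call a vertex or edge $c$ of $T$ \emph{active} if
$\varepsilon\subset S_{G_c}$. The endpoints of an active edge are active, so the
active cells form a subforest $D$ of $T$. Since $F$ acts simply transitively on the
edges of $S$, for each vertex $x$ of $T$ the rule $u\varepsilon\mapsto u^{-1}x$ gives a
bijection
\begin{equation}\label{eq:bij}
\{G_x\text{-orbits of edges of }S_{G_x}\}\longleftrightarrow
\{\text{active vertices in the orbit }Fx\}.
\end{equation}
Thus $D$ is finite. It is also non-empty. Otherwise every $G_x$ would fix a vertex of
$S$. The stabilizers of adjacent vertices intersect non-trivially, so they would all
fix the same vertex of $S$, and so would $F$.

Choose vertices $v_1,v_2$ of $D$ as follows.
\begin{itemize}
\item \emph{Isolated case:} if $D$ has no edge, let $v_1=v_2$ be any vertex of $D$.
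\item \emph{Leaf case:} otherwise, let $v_1\neq v_2$ be vertices of valence one in the
same component of $D$.
\end{itemize}

For any active vertex $v$, let $R_v$ be the free splitting of $G_v$ obtained from $S$
by collapsing all edges outside $G_v\varepsilon$. We regard its edges as edges of $S$.
Such an edge lies on the axis of $h\in G_v$ in $R_v$ if and only if it lies on the
axis of $h$ in $S$. In particular, for an edge $f$ of $T$ at $v$ and $h\in G_v$,
\begin{equation}\label{eq:axis}
h\varepsilon\text{ lies on an axis of $G_f$ in $R_v$}\iff h^{-1}f\text{ is active.}
\end{equation}
For $v\in\{v_1,v_2\}$ we now define a free splitting $R'_v$ of $G_v$ in which $G_f$ is
elliptic for every edge $f$ at $v$. In the isolated case, \eqref{eq:axis} allows us to
take $R'_v=R_v$.

In the leaf case let $e$ be the active edge at $v$, and let $\alpha$ be the axis of
$G_e$ in $R_v$. By~\eqref{eq:axis}, the edges of $\alpha$ are exactly the
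$h\varepsilon$ with $h\in G_e$. So the translates $h\alpha$, for $h\in G_v/G_e$,
partition the edges of $R_v$. We call them \emph{strands}. Let $R'_v$ be the tree
obtained by replacing each strand with the cone on its vertices. It is bipartite: its
vertices are the strands and the vertices of $R_v$, and its edges record incidence.
The stabilizer of $\alpha$ is $G_e$, which acts simply transitively on the vertices of
$\alpha$. So $G_v$ acts simply transitively on the edges of $R'_v$. It fixes no vertex
of $R_v$, and it fixes no strand because it is not cyclic. Hence $R'_v$ is a free
splitting. If $f\in G_ve$, then $G_f$ fixes a strand. For any other edge $f$ at $v$,
the group $G_f$ fixes a vertex of $R_v$, by~\eqref{eq:axis}.

In both cases, blow up $T$ by equivariantly replacing each vertex of the orbit $Fv$
with a copy of $R'_v$, attaching each incident edge $f$ at the vertex fixed by $G_f$.
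Call the result $\widehat T_v$. Collapsing the old edges gives a free splitting $Y_v$
of $F$. Keeping the twistors on the old edges and putting trivial twistors on the new
ones exhibits $\sigma$ as a Dehn twist on $\widehat T_v$. So $Y_v$ reduces $\sigma$. Put
$Y_j=Y_{v_j}$ for $j=1,2$.

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
If $g$ is hyperbolic in $T$, then $\ell_{Y_1}(g)+\ell_{Y_2}(g)\leq2\vol_S(K(g))$.
\end{lemma}

\begin{proof}
We use the notation of Lemmas~\ref{lem:chain} and~\ref{lem:hull}, with $K=K(g)$. Fix
$v\in\{v_1,v_2\}$. For $x=uv$, write $R_x$ and $R'_x$ for the translates of $R_v$ and
$R'_v$ by $u$. The edges of $R_x$ are the edges $u'\varepsilon$ of $S$ with $u'v=x$.

For each $i\in\{1,\dots,k\}$ with $x_i\in Fv$, let $P_i$ be the segment of $R'_{x_i}$
joining the fixed vertices of $a_i$ and $a_{i+1}$. At a vertex of $\lambda$ that is not
a corner, the two edges of $\lambda$ are attached at the same point of $\widehat T_v$.
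Hence $\ell_{Y_v}(g)$ is the sum of the lengths of the $P_i$. We discard the degenerate
$P_i$, and apply Lemma~\ref{lem:segment} to the others.

We now mark some edges of $S_K$ and give them weights. In the isolated case, mark each
edge of each $P_i$ with weight one. These edges lie on the axis of $a_ia_{i+1}$, and so
in $S_K$.

In the leaf case, mark one edge in each strand $\beta$ that is a vertex of some $P_i$,
as follows. If $\beta$ is an endpoint of $P_i$, then it is the axis of $a_i$ or
$a_{i+1}$ in $R_{x_i}$. Mark any of its edges, with weight one. If $\beta$ is an
interior vertex of $P_i$ with neighbors $p,q$, mark any edge of the segment
$[p,q]\subset\beta$, with weight two. This edge also lies in $S_K$. Indeed, take the axis
of $a_ia_{i+1}$ in $R'_{x_i}$, which contains $P_i$, and replace each passage through a
strand with the corresponding segment of that strand. Distinct strands share no edge,
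so the result is the axis of $a_ia_{i+1}$ in $R_{x_i}$. Each edge of $P_i$ has exactly
one strand as an endpoint, so in both cases the total weight is $\ell_{Y_v}(g)$.

\emph{Distinct edges marked for $v$ lie in distinct $K$-orbits.} Suppose that
$u\varepsilon$ and $\kappa u\varepsilon$ are both marked, with $\kappa\in K$. Then $uv$
and $\kappa uv$ both belong to $\{x_1,\dots,x_k\}$. By Lemma~\ref{lem:chain}(2) they are
the same vertex $x_i$, and $\kappa\in J_i$. No two points of $P_i$ are $J_i$-equivalent.
So the two edges coincide in the isolated case. In the leaf case they lie in the same
strand, and again coincide.

This proves the lemma in the isolated case. In the leaf case it remains to show that a
$K$-orbit which receives weight two from $v_1$ receives no weight from $v_2$; the same
then holds with the indices exchanged, and every $K$-orbit of edges of $S_K$ has total
weight at most two.

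Let $u\varepsilon$ be marked with weight two for $v_1$, with $uv_1=x_i$, and let $e$ be
the active edge at $v_1$. The strand containing $u\varepsilon$ has stabilizer $G_{ue}$.
Suppose $ue\subset K\lambda$. By Lemma~\ref{lem:chain}(3), a $J_i$-conjugate of $a_i$ or
$a_{i+1}$ lies in $G_{ue}$ and so fixes this strand. The strand is then $J_i$-equivalent
to an endpoint of $P_i$, which is impossible for an interior vertex of $P_i$. Thus the
subtree $K\lambda$ contains $uv_1$ but not $ue$. The geodesic $[v_1,v_2]$ lies in $D$, so
it begins with $e$. Therefore $uv_2\notin K\lambda$. On the other hand, if
$\kappa u\varepsilon$ were marked for $v_2$ with $\kappa\in K$, then $\kappa uv_2$ would
lie on $\lambda$. So no such edge is marked.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surgery}]
For $g$ hyperbolic in $T$, combine Lemmas~\ref{lem:lower} and~\ref{lem:upper}. Now let
$g\in G_x$, so that the right side of~\eqref{eq:key} is $2\ell_S(g)$. For an active
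vertex $w$, put $m_w(g)=\ell_{R_w}(u^{-1}gu)$ if $x=uw$, and $m_w(g)=0$ if $w\notin Fx$.
By~\eqref{eq:bij},
\[
\ell_S(g)=\sum_{w\text{ active}}m_w(g).
\]
In the isolated case $\ell_{Y_j}(g)=m_{v_j}(g)$. In the leaf case
$\ell_{Y_j}(g)\leq2m_{v_j}(g)$, because adjacent vertices of $R_v$ are at distance two
in $R'_v$; and in this case $v_1\neq v_2$. Either way~\eqref{eq:key} follows.

Let $\mathcal T_\sigma$ contain one twistor from each orbit of edges of $T$ and, for one
vertex $x$ in each orbit, a basis of $G_x$ together with its pairwise products. This set
does not depend on $S$. There are three possibilities for $D$.

If $D$ has an edge $e$, then $z_e$ is hyperbolic in $S$ and elliptic in $Y_1$ and $Y_2$.
So~\eqref{eq:key} is strict for the chosen twistor in the orbit of $e$.

If $D$ has no edge but has a vertex $w\neq v_1$, then Serre's lemma applied to $R_w$
gives $g\in\mathcal T_\sigma$ with $m_w(g)>0$. Then
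$\ell_{Y_1}(g)=\ell_{Y_2}(g)<\ell_S(g)$, and~\eqref{eq:key} is strict.

Finally, suppose that $D$ is a single vertex $v$. By~\eqref{eq:bij}, the collapse map
identifies $S_{G_v}$ with $R_v$, and $G_x$ fixes a vertex of $S$ for every $x\notin Fv$.
Map $\widehat T_v$ equivariantly to $S$ by sending $R_v$ to $S_{G_v}$ and each
$x\notin Fv$ to the vertex fixed by $G_x$. Both ends of an old edge $f$ go to the unique
vertex fixed by $G_f$. So we obtain an equivariant map $Y_v\to S$ taking edges to edges.
It is bijective on edges, as $F$ acts simply transitively on both edge sets, and so it is
an isomorphism. Thus $S$ reduces $\sigma$.
\end{proof}

\subsection{Averaging over a relation}

\begin{corollary}\label{cor:common}
Suppose that non-trivial Dehn twists $\sigma,\tau$ satisfy
$\sigma^{m_1}\tau^{n_1}\cdots\sigma^{m_s}\tau^{n_s}=1$, where $s\geq1$ and
$|m_i|,|n_i|\geq2$ for all $i$. Then some free splitting reduces both $\sigma$ and $\tau$.
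\end{corollary}

\begin{proof}
For each $g\in\mathcal T_\sigma\cup\mathcal T_\tau$, apply the $2s$ syllables of the
relation one after another to the conjugacy class of $g$. This gives a cyclic sequence of
$2s$ conjugacy classes that includes the class of $g$. Let $\mathcal G$ be the family of
all terms of all these sequences, counted with multiplicity. The $\sigma$-syllables
partition $\mathcal G$ into pairs of the form $\{h,\sigma^jh\}$ with $|j|\geq2$, and
either member of a pair can be taken as $h$. The $\tau$-syllables give a similar
partition.

Choose a free splitting $S$ minimizing the non-negative integer
$L(S)=\sum_{h\in\mathcal G}\ell_S(h)$. Suppose that $S$ does not reduce $\sigma$, and
let $Y_1,Y_2$ be given by Proposition~\ref{prop:surgery}. Sum~\eqref{eq:key} over the
$\sigma$-pairs. The functions $\ell_{Y_j}$ are $\sigma$-invariant and at least one of the
inequalities is strict, so
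\[
\tfrac12L(Y_1)+\tfrac12L(Y_2)<L(S).
\]
This contradicts minimality. So $S$ reduces $\sigma$, and for the same reason it reduces
$\tau$.
\end{proof}

\section{Twists that commute up to an inner automorphism}\label{sec:based}

On the vertex groups of a common reducing splitting we will have to deal with
automorphisms rather than outer automorphisms. Call $\Phi\in\Aut(F)$ a \emph{based twist}
if it represents a Dehn twist and fixes some non-trivial element of $F$. The argument
below uses standard methods for two-generator groups acting on trees;
compare~\cite{kw,hms}. One borderline configuration, Case 3, needs separate treatment in
order to reach the exponent two.

\begin{proposition}\label{prop:based}
Let $\Phi,\Psi$ be based twists whose outer classes commute, and let $|m|,|n|\geq2$. If
$\langle\Phi^m,\Psi^n\rangle\not\cong F_2$, then $\Phi$ and $\Psi$ commute.
\end{proposition}

\begin{lemma}\label{lem:central}
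Under the hypotheses of the proposition, the outer class of $\Phi$ has a representative
$\Phi_0$ that commutes with both $\Phi$ and $\Psi$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the outer class of $\Phi$. If $\sigma=1$, take $\Phi_0=1$. Otherwise
$M=\langle\Phi,\Psi\rangle\leq C_\sigma$ acts on the efficient tree $T$ of $\sigma$. By
Lemma~\ref{lem:periodic}(1), it suffices to find a vertex $v$ fixed by $M$ and to take
$\Phi_0=\sigma_v$. We assume that there is none, and show that
$\langle\Phi^m,\Psi^n\rangle\cong F_2$.

The image of $M$ in $GL(r,\Z)$ is generated by commuting unipotent matrices, so it
consists of unipotent matrices. By Lemma~\ref{lem:periodic}(2), $M$ acts without
inversions, and each element has the same characteristic set as its non-zero powers.

Let $g\neq1$ be fixed by $\Phi$. It is elliptic by Lemma~\ref{lem:hull}, and $\Phi$
preserves its finite fixed tree. So $\Phi$ is elliptic. Let $P$ be its fixed tree. For an
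oriented edge $e$ leaving $P$, let $H(e)$ be the set of vertices that $e$ separates from
$P$. These sets are pairwise disjoint, and $\langle\Phi\rangle$ permutes them freely. We
use the ping-pong lemma in this form: for $\Theta\in M$, if the vertices of $T$ are
partitioned into non-empty sets $X,X'$ with
\begin{equation}\label{eq:pp}
\Phi^{mj}X\subseteq X'\quad\text{and}\quad\Theta^jX'\subseteq X\qquad\text{for all }j\neq0,
\end{equation}
then $\langle\Phi^m,\Theta\rangle\cong F_2$. In particular:
\begin{itemize}
\item[$(*)$] If the characteristic set $C$ of $\Theta\in M$ is disjoint from $P$, then
$\langle\Phi^m,\Theta\rangle\cong F_2$.
\end{itemize}
Indeed, take $X=H(e)$, where $e$ is the first edge of the shortest path from $P$ to $C$.
Then $X'$ lies in one component of $T\setminus C$, which every $\Theta^j$ with $j\neq0$
moves off itself.

Put $\Theta=\Psi^{|n|}$. There are three cases.

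\emph{Case 1: $\Psi$ is elliptic.} Its fixed tree is disjoint from $P$ by assumption, so
$(*)$ applies.

\emph{Case 2: $\Psi$ is hyperbolic and $P\cap\Theta P=\emptyset$.} Let $[p,q]$ be the
shortest path from $P$ to $\Theta P$. Let $e$ be the first edge of $[p,q]$, and let
$\Theta f$ be the first edge of $[q,p]$. Both $e$ and $f$ leave $P$.

Suppose first that $f\notin\langle\Phi^m\rangle e$. The element $\Theta$ maps the
complement of $H(f)$ into $H(e)$, and $\Theta^{-1}$ maps the complement of $H(e)$ into
$H(f)$. So $X=H(e)\cup H(f)$ satisfies~\eqref{eq:pp}.

Otherwise $f=\Phi^{mj}e$ for some $j$. Then $\Theta'=\Theta\Phi^{mj}$ sends $p$ to $q$,
and sends $e$ to the first edge of $[q,p]$. So $p$ is not in the characteristic set $C$ of
$\Theta'$. The segment $[p,\Theta'p]$ begins with the shortest path from $p$ to $C$, so $e$
separates $C$ from $P$. By $(*)$,
$\langle\Phi^m,\Theta\rangle=\langle\Phi^m,\Theta'\rangle\cong F_2$.

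\emph{Case 3: $\Psi$ is hyperbolic and $P\cap\Theta P\neq\emptyset$.} For a vertex $v$ of
$P$, write $\Phi=a\sigma_v$ with $a\in G_v$. Since $\sigma_v$ fixes all edges at $v$, the
element $a$ fixes the edges of $P$ at $v$. So a segment in $P$ can have a corner at $v$
only if $a=1$. By Lemma~\ref{lem:periodic}(1) this happens for at most one $v$.

Let $x_i$, $i\in\Z$, be the corners of the axis $\lambda$ of $\Psi$, ordered so that
$\Psi x_i=x_{i+k}$ with $k\geq1$. The tree $P$ contains some vertex together with its image
under $\Theta$, so it contains a segment $[y,\Theta y]$ of $\lambda$. That segment has at
least $|n|k-1$ corners. Hence $|n|k=2$, and after renumbering we have
\[
\Phi=\sigma_{x_0},\qquad\Theta x_i=x_{i+2}.
\]
The element $b_j=\Theta^j\Phi^m\Theta^{-j}=\sigma_{x_{2j}}^m$ fixes the two runs that make
up $[x_{2j-1},x_{2j+1}]$. At the corner $x=x_{2j+1}$ we have
\[
b_j=c^m\sigma_x^m,\qquad b_{j+1}=d^m\sigma_x^m,
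\]
where $c=z(x_{2j},x)$ and $d=z(x_{2j+2},x)$ are non-commuting elements of $G_x$. The
projection $G_x\times\langle\sigma_x\rangle\to G_x$ thus maps
$\langle b_j,b_{j+1}\rangle$ isomorphically onto the rank two free group
$\langle c^m,d^m\rangle$, and does not change the action on the edges at $x$. So the
stabilizers in $\langle b_j,b_{j+1}\rangle$ of the two edges of $\lambda$ at $x$ are
$\langle b_j\rangle$ and $\langle b_{j+1}\rangle$. Lemma~\ref{lem:chain}, applied to the
vertices $x_{2j+1}$, the elements $b_j$ and the translation $\Theta$, shows that $\Theta$
and $b_1=\Theta\Phi^m\Theta^{-1}$ are a free basis. So
$\langle\Phi^m,\Theta\rangle\cong F_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:based}]
By Lemma~\ref{lem:central} and symmetry, $\Phi=a\Phi_0$ and $\Psi=b\Psi_0$, where
$a,b\in F$ and both $\Phi_0$ and $\Psi_0$ centralize $\langle\Phi,\Psi\rangle$. The
commutators $c=[\Phi,\Psi]$ and $d=[\Phi_0,\Psi_0]$ lie in $F$. Suppose $c\neq1$, and let
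$Z$ be the maximal cyclic subgroup of $F$ containing $c$. Since roots in $F$ are unique,
$\Phi_0$ and $\Psi_0$ fix $Z$ pointwise.

We claim that $d=1$. If not, $d$ is a non-trivial element of $Z$, since it commutes with
$c$. It is fixed by $\Phi$, so $\Phi$ fixes $Z$ pointwise. Then $a=\Phi\Phi_0^{-1}$
centralizes $Z$, so $a\in Z$. Thus $\Psi_0$ commutes with $a$ and with $\Phi$, and hence with
$\Phi_0$, a contradiction.

It follows that $\Phi_0$ and $\Psi_0$ are central in
$\langle\Phi,\Psi,\Phi_0,\Psi_0\rangle$, a group that contains $a$ and $b$. So
$[a,b]=c\neq1$, and $a^m,b^n$ are a free basis of the group they generate. If a word $W$
satisfies $W(\Phi^m,\Psi^n)=1$, then $W(a^m,b^n)$ is central in that group, and so $W$ is
freely trivial. Hence $\langle\Phi^m,\Psi^n\rangle\cong F_2$, contrary to hypothesis.
\end{proof}

\section{Squares of non-commuting twists generate free groups}\label{sec:proof}

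\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:commute}, it suffices to prove the following: if
$W(\sigma^m,\tau^n)=1$ for a non-trivial reduced word $W$ and $|m|,|n|\geq2$, then $\sigma$
and $\tau$ commute. We induct on $r$. We may assume that both twists are non-trivial, and so
of infinite order. A conjugate of $W$ then gives a relation as in
Corollary~\ref{cor:common}, so some free splitting $S$ reduces both twists.

Let $[p,q]$ be an edge of $S$. Either $F=G_p*G_q$, or $F=G_p*\langle t\rangle$ with $q=tp$.
In both cases $G_p$ and $G_q$ are non-trivial and have rank less than $r$.

Realize $\sigma$ as a Dehn twist on a tree collapsing to $S$. Let $T_p,T_q$ be the subtrees
that collapse to $p,q$, and let $[\hat p,\hat q]$ be the edge joining them. Its twistor is
trivial, so we may put $\Phi=\sigma_{\hat p}=\sigma_{\hat q}$. By~\eqref{eq:twist}, $\Phi$
restricts to an automorphism of $G_p$ that represents a Dehn twist on $T_p$. This restriction
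fixes a non-trivial element. Indeed, it is the identity if all twistors of $T_p$ are trivial,
and otherwise it fixes a non-trivial twistor on an edge as close as possible to $\hat p$. So
it is a based twist, or the identity if $G_p$ is cyclic. The same holds for $G_q$. When
$q=tp$ we also have
\[
\Phi(t)=z(\hat q,t\hat p)\,t\in G_qt=tG_p .
\]
In the same way we obtain a representative $\Psi$ of $\tau$ with all these properties.

The automorphism $W(\Phi^m,\Psi^n)$ is conjugation by an element of $F$ that normalizes $G_p$
and $G_q$. Such an element fixes $p$ and $q$, so it is trivial. Thus the restrictions of
$\Phi$ and $\Psi$ to $G_p$ satisfy the same relation. If $G_p$ is cyclic they commute. If
not, their outer classes commute by induction, and they commute by
Proposition~\ref{prop:based}. The same applies to $G_q$. So $\Theta=[\Phi,\Psi]$ is the
identity on $G_p$ and on $G_q$.

If $F=G_p*G_q$, then $\Theta=1$. Otherwise $\Theta(t)=th$ with $h\in G_p$, and $h$ is central
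in $G_p$ because $\Theta$ is the identity on $tG_pt^{-1}$. For $r\geq3$ this gives $h=1$, so
$\Theta=1$. For $r=2$, both $\Phi$ and $\Psi$ fix the cyclic group $G_p$ pointwise and
multiply $t$ on the right by an element of it, so they commute. The argument for $r=2$ makes
no use of the inductive hypothesis, and the induction is complete.
\end{proof}

It remains to count how far an element of at most linear growth can be from a Dehn twist. The
eigenvalues of such an element $\sigma$ on $H_1(F)$ have modulus at most one, so by
Kronecker's theorem they are roots of unity. Let $o(\sigma)$ be the least common multiple of
their orders. By Theorem~\ref{thm:upg}, $\sigma^{o(\sigma)}$ is a Dehn twist.

\begin{lemma}\label{lem:order}
Let $r\geq3$, and let $\sigma$ have at most linear growth. Then $o(\sigma)$ is a proper
divisor of $E_r$. If $\sigma$ is linearly growing, then $o(\sigma)$ is a proper divisor of
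$L_r$.
\end{lemma}

\begin{proof}
The characteristic polynomial of $\sigma$ is a product of cyclotomic polynomials, of orders
$d_i$ with $\sum\varphi(d_i)=r$. Each prime power dividing $o(\sigma)$ divides some $d_i$, so
$o(\sigma)\mid E_r$.

Next we show that $L_r\nmid o(\sigma)$. Let $q_p$ be the largest power of $p$ with
$\varphi(q_p)\leq r$. Put $Q=\{q_2,q_3\}$ if $r\leq4$, and $Q=\{q_2,q_3,q_5\}$ if $r\geq5$.
Each $q\in Q$ divides $L_r$ and has $\varphi(q)\geq2$. Suppose they all divide $o(\sigma)$.
Since $\varphi$ is multiplicative, and a product of integers greater than one is at least
their sum, we get $\sum_{q\in Q}\varphi(q)\leq r$. But this sum is $4$ for $r=3$ and $6$ for
$r=4$. For $r\geq5$ we have $\varphi(q_p)>r/p$, so the sum exceeds
$(\frac12+\frac13+\frac15)r>r$. This is a contradiction.

It remains to show that $p\nmid o(\sigma)$ when $p=r+1$ is prime and $\sigma$ has infinite
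order. Suppose otherwise. After replacing $\sigma$ by $\sigma^2$, its characteristic
polynomial is the $p$th cyclotomic polynomial, so it acts irreducibly on $H_1(F;\Q)$. Let $T$
be the efficient tree of the non-trivial Dehn twist $\sigma^p$. By Theorem~\ref{thm:eff}(3),
$\sigma$ acts on $\Gamma=F\backslash T$, and $\sigma^p$ acts trivially. An Euler
characteristic count gives
\[
r-1=\sum_{v\in V(\Gamma)}(\rank G_v-1).
\]
So $\Gamma$ has fewer than $p$ vertices, and $\sigma$ fixes them all. The span of each $G_v$
in $H_1(F;\Q)$ is therefore $\sigma$-invariant. It is a proper subspace: if $\Gamma$ has
several vertices then $\rank G_v<r$, and if it has only one then it contains a loop. So all
these spans are zero. Then $\pi_1\Gamma$ has rank $r$, and the surjection $F\to\pi_1\Gamma$ is
an isomorphism because $F$ is Hopfian. This is absurd, since its kernel contains the vertex
groups.
\end{proof}

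\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\sigma,\tau$ have at most linear growth. Suppose that $E_r\mid N$, or that both are
linearly growing and $L_r\mid N$. By Lemma~\ref{lem:order}, $N/o(\sigma)$ and $N/o(\tau)$ are
integers greater than one. Theorem~\ref{thm:main}, applied with these exponents to the Dehn
twists $\sigma^{o(\sigma)}$ and $\tau^{o(\tau)}$, shows that $\langle\sigma^N,\tau^N\rangle$ is
abelian or free of rank two.

Conversely, let $N$ be an independence exponent for the linearly growing elements. By
Example~\ref{ex:small}, $N$ is divisible by every prime power $q$ with $\varphi(q)<r$. If
$q=p^k$ with $k\geq2$ and $\varphi(q)=r$, then $\varphi(p)<r$, so $p\mid N$.
Example~\ref{ex:surface} then shows that $q\mid N$, unless $q=8$ and $r=4$. Hence $L_r\mid N$
if $r\neq4$, and $12\mid N$ if $r=4$. If $N$ is an independence exponent for all elements of at
most linear growth, then Example~\ref{ex:finite} supplies the remaining prime powers, and
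$E_r\mid N$.
\end{proof}

\end{document}
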